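\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dbar}{\partial_{\bar z}}

\title[The Dirichlet Pauli operator and Cauchy's formula]{The ground state energy of the\\ Dirichlet Pauli operator\\ from one zero mode and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Helffer and Persson Sundqvist on the
exponential decay rate of the lowest eigenvalue of the Dirichlet Pauli
operator. Both bounds come from one explicit zero mode, and domains with holes
are treated together with simply connected ones. The same argument gives the
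sharp asymptotics in the disk without separation of variables, and the order of
the prefactor in every smooth bounded domain.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^2\simeq\mathbb C$ be a bounded open set with smooth
boundary, let $(A_1,A_2)\in C^\infty(\overline\Omega;\mathbb R^2)$, and put
$B=\partial_{x_1}A_2-\partial_{x_2}A_1$. For $h>0$, we write $\lambda(h)$ for
the lowest Dirichlet eigenvalue in $\Omega$ of
\[
P_-=(hD_{x_1}-A_1)^2+(hD_{x_2}-A_2)^2-hB,\qquad D_{x_j}=-i\partial_{x_j}.
\]
Ekholm, Kova\v{r}\'ik and Portmann~\cite{EKP} bounded $\lambda(h)$ from below
by an exponentially small quantity. Helffer and Persson Sundqvist then found the
exact rate. It is expressed through the solution $\psi$ of
\begin{equation}\label{eq:psi}
\Delta\psi=B\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,
\end{equation}
and its minimum $\psi_{\min}$.

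\begin{theorem}[{\cite[Theorem~1.2]{HPS1}, \cite{HPS2}}]\label{thm:main}
If $B>0$ in $\Omega$, then
\[
\lim_{h\to0^+}h\log\lambda(h)=2\psi_{\min}.
\]
\end{theorem}

The statement makes no assumption on the topology of $\Omega$ or on the
circulations of the potential around the holes. The proof in~\cite{HPS1} covers
simply connected domains, and the general case is the subject of~\cite{HPS2}.
That proof, the simplest one known to us, fixes the gauge by solving a Neumann
problem and obtains a generating function from Hodge--de~Rham theory. It then
inverts the period matrix of the harmonic measures in order to control this
function in terms of the circulations, shifts the circulations by multiples of
$2\pi h$, and follows a cut-off trial state through these changes.

We replace all these steps by one formula, \eqref{eq:gamma} below, which defines
a zero mode $\omega$ of size $e^{-\psi/h}$ in the given gauge. Cauchy's formula
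for $u/\omega$ yields the lower bound, and the trial state
$\omega(1-e^{\psi/h})$ yields the upper bound. In this way we obtain, for every
$h>0$,
\begin{equation}\label{eq:both}
\frac{h^2}{\kappa^2d^2}\,e^{2\psi_{\min}/h}\ \leq\ \lambda(h)\ \leq\
\frac{\kappa^2\,\|\nabla\psi\|^2}{\|e^{-\psi/h}-1\|^2}.
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(\Omega)$, $d$ is the diameter of $\Omega$,
and $\kappa\geq1$ is an explicit constant depending only on $\Omega$.
Theorem~\ref{thm:main} follows at once. The complete proof is in
Sections~\ref{sec:prel}--\ref{sec:upper}.

For simply connected domains the original proof of Theorem~\ref{thm:main} is
already short, and our saving is small. Even there, however, Cauchy's formula
has an advantage over the Poincar\'e inequality used in~\cite{EKP,HPS1}: it is
precise enough to give the second theorem of~\cite{HPS1} as well.

\begin{theorem}[{\cite[Theorem~1.3]{HPS1}}]\label{thm:disk}
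If $\Omega=D(0,R)$ and $B>0$ is constant, then
\[
\lambda(h)=B^2R^2e^{-BR^2/2h}\bigl(1+\mathcal O(h)\bigr),\qquad h\to0^+.
\]
\end{theorem}

The proof in~\cite{HPS1} combines separation of variables, a count of the zeros
of Kummer functions, Temple's inequality, and Erd\H{o}s's theorem~\cite{E} that
the ground state is radial. The later treatments~\cite{BW,KM}, which include the
excited states, also rest on special functions or on Temple's inequality. In
Section~\ref{sec:disk} we need only the Hilbert--Schmidt norm of one explicit
kernel. Section~\ref{sec:prefactor} applies the same idea to a general domain.

\begin{theorem}\label{thm:prefactor}
If $B>0$ in $\Omega$, there is a constant $C>0$ such that, for small $h$,
\[
C^{-1}h\leq\lambda(h)\int_\Omega e^{-2\psi/h}\,dx\leq Ch.
\]
\end{theorem}

This is known when $\Omega$ is simply connected and $\psi$ has a unique,
non-degenerate minimum~\cite{BLRS}, and for a radial field in an
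annulus~\cite{LB}. Both papers also give information on the constants and on
higher eigenvalues. We have not seen the general statement before.

Two remarks, on the sources and on the scope of the argument, end this
introduction.

\begin{remark}
Zero modes of the form $e^{-\psi/h}$ times a holomorphic function go back to
Aharonov and Casher~\cite{AC}. The resulting reduction to a weighted
$\dbar$-problem is used in~\cite{EV,EKP,HPS1}. That only the fractional parts of
the fluxes matter here is the idea of~\cite{HPS2}. The factors
$|z-z_j|^{\alpha_j}$ by which we account for them are familiar from
Aharonov--Bohm zero modes~\cite{EV,F} and from the classical theory of harmonic
conjugates~\cite{Ax}. The trial state of Section~\ref{sec:upper} is a variant of
the function $e^{-\psi/h}-e^{\psi/h}$ of~\cite{HPS1}, which we use in
Sections~\ref{sec:disk} and~\ref{sec:prefactor}. Without a magnetic field, the
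link between the Cauchy transform and the first Dirichlet eigenvalue is well
known; see~\cite{K} and its references. In~\cite{BLRS}, Cauchy's theorem is
applied to a holomorphic approximation of the eigenfunction. We apply the
inhomogeneous formula to the function itself, so no approximation is needed.
\end{remark}

\begin{remark}
In the proof of Theorem~\ref{thm:main}, the sign of $B$ enters only through the
properties $\psi\leq0$ and $\psi_{\min}<0$. The conclusion therefore holds for
every field with these two properties. For simply connected domains, compare
with~\cite{HKS}.
\end{remark}

\section{Preliminaries}\label{sec:prel}

Write $z=x_1+ix_2$ and $\dbar=\frac12(\partial_{x_1}+i\partial_{x_2})$, and set
\[
L=(hD_{x_1}-A_1)+i(hD_{x_2}-A_2)=-2ih\,\dbar-(A_1+iA_2).
\]
Since $[hD_{x_1}-A_1,hD_{x_2}-A_2]=ihB$, we have $P_-=L^*L$. Hence
\begin{equation}\label{eq:rayleigh}
\lambda(h)=\inf_{u\neq0}\frac{\|Lu\|^2}{\|u\|^2},
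\end{equation}
where $u$ may range over either $H^1_0(\Omega)$ or $C_0^\infty(\Omega)$. From
now on $B>0$ in $\Omega$, so that $\psi<0$ in $\Omega$ by the maximum principle.

\begin{lemma}\label{lem:mode}
There is a constant $\kappa\geq1$, depending only on $\Omega$, such that for
every $h>0$ some $\omega\in C^\infty(\overline\Omega)$ satisfies
\[
L\omega=0,\qquad e^{-\psi/h}\leq|\omega|\leq\kappa\,e^{-\psi/h}.
\]
If $\Omega$ is simply connected, then $\kappa=1$.
\end{lemma}

\begin{proof}
The finitely many components of $\Omega$ can be treated separately, so let
$\Omega$ be connected. Let $\Gamma_1,\dots,\Gamma_k$ ($k\geq0$) be its inner
boundary curves, oriented counterclockwise, and fix a point $z_j$ inside each
$\Gamma_j$. For $\alpha_j\in[0,1)$, consider the $1$-form
\begin{equation}\label{eq:gamma}
\gamma=\frac ih\,(A_1\,dx_1+A_2\,dx_2)-\frac2h\,\partial_z\psi\,dz
+\sum_{j=1}^k\frac{\alpha_j\,dz}{z-z_j}.
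\end{equation}
It satisfies
\[
d\gamma=\frac ih(B-\Delta\psi)\,dx_1\wedge dx_2=0,\qquad
\operatorname{Re}\gamma=d\Bigl(-\frac\psi h+\sum_j\alpha_j\log|z-z_j|\Bigr).
\]
Thus $\int_{\Gamma_j}\gamma=i(c_j+2\pi\alpha_j)$, where $c_j$ is real and does
not depend on $\alpha_1,\dots,\alpha_k$. Choose $\alpha_j$ so that this period
lies in $2\pi i\mathbb Z$. Every closed curve in $\Omega$ is homologous to an
integer combination of the $\Gamma_j$, so $\omega(z)=c\exp\int^z\gamma$ is
single-valued for any constant $c>0$.

The $d\bar z$-part of $d\omega=\omega\gamma$ reads
$\dbar\omega=\frac{i}{2h}(A_1+iA_2)\,\omega$, which is $L\omega=0$. Moreover,
$|\omega|e^{\psi/h}$ is a constant multiple of $\prod_j|z-z_j|^{\alpha_j}$.
Choose $c$ so that its minimum is $1$. Since $0\leq\alpha_j<1$, its maximum is
at most
\[
\kappa=\prod_{j=1}^k
\frac{\max_{\overline\Omega}|z-z_j|}{\min_{\overline\Omega}|z-z_j|}.\qedhere
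\]
\end{proof}

By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
L(\omega v)=-2ih\,\omega\,\dbar v .
\end{equation}

\section{The lower bound from Cauchy's formula}\label{sec:lower}

Let $m$ be the area measure. Cauchy's formula \cite[Theorem~1.2.1]{H} states
that
\[
v(z)=\frac1\pi\int\frac{\dbar v(\zeta)}{z-\zeta}\,dm(\zeta),
\qquad v\in C_0^\infty(\mathbb C).
\]

\begin{proposition}\label{prop:lower}
Let $K$ be the integral operator on $L^2(\Omega)$ with kernel
\[
K(z,\zeta)=\frac{\kappa}{h}\,
\frac{e^{(\psi(\zeta)-\psi(z))/h}}{2\pi|z-\zeta|}.
\]
Then
\[
\lambda(h)^{-1/2}\leq\|K\|\leq\frac{\kappa d}{h}\,e^{-\psi_{\min}/h}.
\]
\end{proposition}

\begin{proof}
Let $u\in C_0^\infty(\Omega)$. Cauchy's formula for $v=u/\omega$, together
with~\eqref{eq:leibniz} and Lemma~\ref{lem:mode}, gives
\[
|u(z)|\leq\frac1{2\pi h}\int_\Omega\frac{|\omega(z)|}{|\omega(\zeta)|}\,
\frac{|Lu(\zeta)|}{|z-\zeta|}\,dm(\zeta)
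\leq\int_\Omega K(z,\zeta)\,|Lu(\zeta)|\,dm(\zeta).
\]
So $\|u\|\leq\|K\|\,\|Lu\|$, which is the first inequality. For the second, note
that $\psi(\zeta)-\psi(z)\leq-\psi_{\min}$. By Young's inequality, the kernel
$(2\pi|z-\zeta|)^{-1}$ has norm at most
$\int_{|w|<d}(2\pi|w|)^{-1}dm(w)=d$ on $L^2(\Omega)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every $h>0$, we have
$\lambda(h)\leq\kappa^2\|\nabla\psi\|^2\big/\|e^{-\psi/h}-1\|^2$.
\end{proposition}

\begin{proof}
The function $u=\omega(1-e^{\psi/h})$ vanishes on $\partial\Omega$. By
\eqref{eq:leibniz} and Lemma~\ref{lem:mode},
\[
|Lu|=|\omega|\,e^{\psi/h}|\nabla\psi|\leq\kappa|\nabla\psi|,
\qquad |u|\geq e^{-\psi/h}-1\geq0 .
\]
Insert $u$ in~\eqref{eq:rayleigh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions give~\eqref{eq:both}. Its left half shows that
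$\liminf h\log\lambda(h)\geq2\psi_{\min}$. If $0<s<-\psi_{\min}$, the set
$\{\psi<-s\}$ has positive area, and $e^{-\psi/h}-1\geq e^{s/h}-1$ on it. The
right half therefore shows that $\limsup h\log\lambda(h)\leq-2s$. Let
$s\to-\psi_{\min}$.
\end{proof}

\begin{remark}
The proof also works for a Lipschitz boundary, and so for the rectangles and
triangles considered in~\cite{HPS1}. In that case
$\psi\in H_0^1(\Omega)\cap C(\overline\Omega)\cap C^\infty(\Omega)$, and we take
for $\Gamma_j$ a curve in $\Omega$ surrounding only the $j$th hole. The function
$\omega$ is smooth and bounded in $\Omega$, and $d\omega=\omega\gamma$ is square
integrable. Hence $\omega(1-e^{\psi/h})\in H_0^1(\Omega)$, and nothing else
changes.
\end{remark}

\section{The disk with a constant field}\label{sec:disk}

The remaining two theorems use the trial state $u=\omega(1-e^{2\psi/h})$. As
above, it satisfies
\begin{equation}\label{eq:sinh}
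|Lu|\leq2\kappa\,e^{\psi/h}|\nabla\psi|,\qquad
|u|\geq e^{-\psi/h}-e^{\psi/h}\geq0 .
\end{equation}
For the lower bounds we split the kernel $K$ into two parts. One part is
negligible by Young's inequality, and the other is bounded by its
Hilbert--Schmidt norm.

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Here $\kappa=1$ and $\psi=B(|z|^2-R^2)/4$. Put $T=BR^2/2h$, so that
$2hBT=B^2R^2$.

\emph{Upper bound.} In the variable $t=B|z|^2/2h$ we have $2\psi/h=t-T$ and
$4|\nabla\psi|^2=2hBt$, and the area of $\{|z|<r\}$ is proportional to the
corresponding value of $t$. Hence~\eqref{eq:sinh} gives
\[
\lambda(h)\leq\frac{2hB\int_0^Tt\,e^{t-T}\,dt}
{\int_0^T(e^{T-t}-2+e^{t-T})\,dt}
\leq\frac{B^2R^2}{e^T-e^{-T}-2T}.
\]

\emph{Lower bound.} Let $K_0$ be the part of $K$ supported where $|z|<R/3$ and
$|\zeta|>2R/3$. Elsewhere $|\zeta|^2-|z|^2\leq8R^2/9$, so Young's inequality
gives
\[
\|K-K_0\|\leq\frac{2R}{h}\,e^{4T/9}.
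\]
For $|z|<|\zeta|$, the mean of $|z-\zeta|^{-2}$ over $\arg z$ is
$(|\zeta|^2-|z|^2)^{-1}$. With $a=B|z|^2/2h$ and $b=B|\zeta|^2/2h$, we find
\[
\|K_0\|_{\mathrm{HS}}^2=\frac1{2hB}\int_0^{T/9}\!\!\int_{4T/9}^{T}
\frac{e^{b-a}}{b-a}\,db\,da .
\]
Put $p=T-b$. Since $b-a\geq T/3$, we have
$T/(b-a)=1+(a+p)/(b-a)\leq1+3(a+p)/T$. Therefore
\[
\|K_0\|_{\mathrm{HS}}^2\leq\frac{e^T}{2hBT}\int_0^\infty\!\!\int_0^\infty
e^{-a-p}\Bigl(1+\frac{3(a+p)}T\Bigr)\,dp\,da
=\frac{e^T}{B^2R^2}\Bigl(1+\frac6T\Bigr).
\]
By Proposition~\ref{prop:lower},
\[
\lambda(h)^{-1/2}\leq\frac{e^{T/2}}{BR}
\Bigl(\sqrt{1+6/T}+4Te^{-T/18}\Bigr)
=\frac{e^{T/2}}{BR}\bigl(1+\mathcal O(h)\bigr),
\]
which matches the upper bound.
\end{proof}

\section{The prefactor in a general domain}\label{sec:prefactor}

\begin{proof}[Proof of Theorem~\ref{thm:prefactor}]
Put $M=-\psi_{\min}$ and $I_\pm=\int_\Omega e^{\pm2\psi/h}\,dm$. Below, $c$ and
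$C$ denote positive constants independent of $h$. Hopf's lemma gives
$\psi\leq-c\operatorname{dist}(\cdot,\partial\Omega)$, and the set
$\{\psi<-3M/4\}$ has positive area. Consequently,
\[
I_+\leq Ch,\qquad I_-\geq c\,e^{3M/2h}.
\]
For small $h$, the trial state in~\eqref{eq:sinh} now gives
\[
\lambda(h)\leq\frac{CI_+}{I_--2m(\Omega)}\leq\frac{Ch}{I_-}.
\]

For the lower bound, choose $\delta>0$ such that
$|\psi(z)-\psi(\zeta)|\leq M/2$ whenever $|z-\zeta|\leq\delta$. Apply Young's
inequality to the part of $K$ where $|z-\zeta|\leq\delta$, and the
Hilbert--Schmidt bound to the rest. This yields
\[
\lambda(h)^{-1/2}\leq\frac{\kappa d}{h}\,e^{M/2h}
+\frac{\kappa}{2\pi h\delta}\,(I_+I_-)^{1/2}
\leq C\,(I_-/h)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
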